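# The Giry monad is a codensity monad: a proof by doubling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Belle proved that the Giry monad is the codensity monad of the functor sending a countable set to its space of probability distributions. We give a proof with no integral representation theorem and no approximation by simple functions. It uses the monad laws and the fact that a bounded set of reals closed under doubling has no nonzero element. We also prove Van Belle's companion theorems. The one for premeasures needs a correction, which we supply.

## 1. Introduction

For a measurable space $X$, let $\mathcal GX$ be the set of probability measures on $X$, with the $\sigma$-algebra generated by the evaluations $P\mapsto P(E)$. Pushforward, Dirac measures $\eta_X(x)=\delta_x$, and mixtures $\mu_X:\mathcal{GG}X\to\mathcal GX$ make $\mathcal G$ a monad on the category $\mathbf{Mble}$ of measurable spaces [G]. Regard countable sets as discrete measurable spaces, and let $G:\mathbf{Set}_c\to\mathbf{Mble}$ be the restriction of $\mathcal G$ to them.

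**Theorem 1** (Van Belle [V, Theorem 4.2]). *The codensity monad of $G$ exists, is pointwise, and is isomorphic as a monad to $(\mathcal G,\eta,\mu)$.*

### Previous proofs

Avery [A], building on work of Sturtz, presented the Giry monad as the codensity monad of a functor on convex sets. He first characterises probability measures as integration operators.

Van Belle [V] proved Theorem 1, in which only functions between countable sets are available. He extracts a functional from a cone, proves that it is countably additive, and applies an integral representation theorem [V, 3.6–3.8]. That theorem is proved by establishing rational homogeneity and an order property, and then approximating by simple functions from above and below.

Shirazi [S, §3] sketches Van Belle's proof by reading a measure off the legs of the cone at indicator functions. The sketch does not verify that this measure reproduces the other legs, which is the main point.

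Lenke, Wittrock, Milius and Urbat [L] derive many codensity presentations from a general theorem on density and duality. For probability monads their method still, in their words, "requires representation theorems relating linear functionals to probability measures".

Every complete proof that I know thus passes through a representation theorem. (I could not consult the full text of the recent preprint [C] on codensity presentations.)

### What is new

The contribution is the proof of Theorem 1 in Section 2. The monad laws already provide a cone for every measure. It is therefore enough to show that two cones which agree on indicator functions are equal. Their difference is bounded and its set of values is closed under doubling, so it vanishes.

This removes countable additivity of the functional, rational homogeneity, monotonicity, and approximation by simple functions. No duality or density theorem replaces them, and no integral is computed. The only quoted facts are that $\mathcal G$ is a monad, which the statement presupposes, and the limit formula for codensity monads. The original proof quotes both.

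Testing a cone on two- and three-point sets is taken from [V]. Doubling is the classical reason why a bounded additive function vanishes; see for instance [H]. Here it is performed modulo indicator functions.

Sections 3–5 treat the other five theorems of [V] and are not needed for Theorem 1. The finitely additive theorem has the same proof. The three topological theorems follow from one classical outer-measure argument, given in full. The premeasure theorem is false as stated in the arXiv text of [V]; we give a counterexample and prove a corrected version by doubling.

## 2. Proof of Theorem 1

### What must be shown

A *kernel* on $X$ is a morphism $k:X\to GA$ with $A$ countable. A *cone* with vertex $Y$ is a family of morphisms $q_k:Y\to GA$, one for each kernel on $X$, such that
$$Gs\circ q_k=q_{Gs\circ k}\qquad\text{for every } s:A\to A'.$$
The limit formula says that if each $X$ has a universal cone $(\pi_k:TX\to GA)$, then $T$ is the pointwise codensity monad of $G$. Its action on maps, its unit and its multiplication are the unique solutions of
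$$\pi_k\circ Tf=\pi_{k\circ f},\qquad \pi_k\circ\eta_X=k,\qquad \pi_k\circ\mu_X=\pi_{\pi_k}.\tag{1}$$
This description holds for any functor and is due to Kock; see [A, §4].

Put $k^\sharp=\mu_A\circ\mathcal Gk:\mathcal GX\to GA$. These maps form a cone, by naturality of $\mu$. They satisfy (1) by functoriality, the unit law and associativity, respectively:
$$
\begin{aligned}
k^\sharp\circ\mathcal Gf&=\mu_A\circ\mathcal G(k\circ f)=(k\circ f)^\sharp,\\
k^\sharp\circ\eta_X&=\mu_A\circ\eta_{GA}\circ k=k,\\
k^\sharp\circ\mu_X&=\mu_A\circ\mu_{GA}\circ\mathcal{GG}k=\mu_A\circ\mathcal G\mu_A\circ\mathcal{GG}k=(k^\sharp)^\sharp .
\end{aligned}
$$
So the theorem, including the monad structure, follows once we show:

> For each cone $(q_k)$ there is a unique measurable $q:Y\to\mathcal GX$ such that $q_k=k^\sharp\circ q$ for all $k$.

### A cone is determined by indicators

Identify $G\{0,1\}$ with $[0,1]$ by $p\mapsto p(\{1\})$. A measurable $u:X\to[0,1]$ is then a kernel, with leg $q_u:Y\to[0,1]$.

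For a kernel $k:X\to GA$ and $B\subseteq A$, put $k_B(x)=k(x)(B)$. The cone condition for the characteristic map $\chi_B:A\to\{0,1\}$ reads
$$q_k(y)(B)=q_{k_B}(y).\tag{2}$$
Apply this to the kernel $k=(1-u-v,\,u,\,v):X\to G\{0,1,2\}$, with $B=\{1\}$, $\{2\}$ and $\{1,2\}$. Since $q_k(y)$ is a measure,
$$q_{u+v}=q_u+q_v\qquad\text{whenever } u+v\le1.\tag{3}$$

**Lemma 2 (doubling).** *If two cones $(q_k)$ and $(q'_k)$ with vertex $Y$ agree on all measurable indicator functions, then they are equal.*

*Proof.* Fix $y\in Y$ and put $D(u)=q_u(y)-q'_u(y)$ for measurable $u:X\to[0,1]$. Then $D$ vanishes on indicators and is additive by (3).

Given $u$, let $e$ be the indicator of $\{u\ge\frac12\}$ and let $w=2u-e$. Then $w$ takes values in $[0,1]$ and $u=e/2+w/2$. Hence
$$2D(u)=2D(e/2)+2D(w/2)=D(e)+D(w)=D(w).$$
The set of values of $D$ lies in $[-1,1]$ and is closed under doubling, so $D=0$. By (2), $q_k=q'_k$ for every kernel $k$. ∎

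### The factorisation

As a kernel, the indicator of a measurable set $E\subseteq X$ is $1_E=\eta\circ\chi_E$. The unit law gives $1_E^\sharp=\mathcal G\chi_E$, that is, $1_E^\sharp(P)=P(E)$. So the only candidate for $q$ is
$$q(y)(E):=q_{1_E}(y).$$

To see that $q(y)$ is a probability measure, let $E_1,E_2,\dots$ be disjoint measurable sets. Define $\varphi:X\to\mathbb N$ to be $n$ on $E_n$ and $0$ elsewhere. For the kernel $k=\eta\circ\varphi$ we have $k_B=1_{\varphi^{-1}B}$, so (2) gives
$$q(y)(\varphi^{-1}B)=q_k(y)(B)\qquad(B\subseteq\mathbb N).$$
The right side is a probability measure in $B$. Hence $q(y)(X)=1$ and $q(y)(\bigcup_nE_n)=\sum_nq(y)(E_n)$.

The map $q$ is measurable because every $q_{1_E}$ is. The cones $(q_k)$ and $(k^\sharp\circ q)$ agree on indicators by construction, so they are equal by Lemma 2. This proves Theorem 1. ∎

## 3. Finitely additive measures

Let $\mathcal G_f$ be the monad of finitely additive probability measures on $\mathbf{Mble}$ [A, §2]. It agrees with $\mathcal G$ on finite sets.

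**Theorem 3** ([V, Theorem 4.5]). *The codensity monad of the restriction of $G$ to finite sets is $\mathcal G_f$.*

*Proof.* Read Section 2 with $\mathcal G_f$ in place of $\mathcal G$ and with $A$ finite. The only infinite set used there is the codomain of $\varphi$. Now take finitely many disjoint sets $E_1,\dots,E_n$ and $\varphi:X\to\{0,\dots,n\}$. ∎

## 4. The topological theorems

Consider the following settings.

| Category | Measures forming $\mathcal PX$ | Index category |
|---|---|---|
| Hausdorff spaces, continuous maps | Baire probability measures | $\mathbf{Set}_c^f$ |
| Compact Hausdorff spaces, continuous maps | Radon probability measures | finite sets |
| Compact metric spaces, 1-Lipschitz maps | Radon probability measures | finite sets |

Here $\mathbf{Set}^f_c$ consists of the countable sets and those maps under which every finite or cofinite set has finite or cofinite preimage.

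A *test function* is a morphism $u:X\to[0,1]$. In the first two settings, $\mathcal PX$ has the weakest topology making $P\mapsto\int u\,dP$ continuous for every test function. In the third it has the metric $\sup_u|\int u\,dP-\int u\,dP'|$, the supremum being over test functions. Pushforward, Dirac measures and mixtures give the *Baire*, *Radon* and *bounded Lipschitz* monads.

Let $\Delta A$ be the simplex of distributions on $A$, with maps acting by pushforward. In the first two settings it has the product topology. In the third it has the metric
$$\sup_{w\in[0,1]^A}\Big|\sum_aw_a(p_a-p'_a)\Big|=\max_{B\subseteq A}|p(B)-p'(B)|.$$
The equality holds because the supremum is attained at a vertex of the cube. In each setting, a map $k$ into $\Delta A$ is a morphism exactly when $k_B$ is a morphism for every finite $B$.

**Theorem 4** ([V, Theorems 6.4, 6.10, 6.13]). *In each setting, $\mathcal P$ is the codensity monad of $\Delta$.*

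Indicators need not be test functions here, so the measure must be constructed. The next lemma is a special case of the Daniell–Stone theorem. Its proof uses classical ideas of Stone [St] and Carathéodory, and I claim no novelty for it. It replaces the weak integration lattices and the auxiliary measure on $X\times[0,\infty)$ used in [V].

Besides elementary integration and Dini's theorem, we use three textbook facts.

- An outer measure restricts to a measure on the $\sigma$-algebra of its Carathéodory-measurable sets [F, 1.11].
- If an outer measure on a metric space is additive on pairs of sets at positive distance, then all Borel sets are measurable [F, 11.16].
- A Baire probability measure on a compact Hausdorff space has a unique Radon extension [D, Chapter 7]. This is also used in [V].

**Lemma 5.** *Let $L$ consist of all continuous maps from a topological space $X$ to $[0,1]$, or of all Lipschitz maps from a metric space $X$ to $[0,1]$. Let $I:L\to[0,\infty)$ satisfy $I(1)=1$, and $I(u+v)=I(u)+I(v)$ whenever $u+v\le1$. Suppose that*
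$$\textstyle\sum_nu_n=1\text{ pointwise}\quad\Longrightarrow\quad\sum_nI(u_n)=1.\tag{$*$}$$
*Then there is a unique probability measure $P$ on $\sigma(L)$ with $I(u)=\int u\,dP$ for all $u\in L$. Condition $(*)$ is automatic if $X$ is compact.*

*Proof.* Additivity gives $I(0)=0$, monotonicity, and $I(u/n)=I(u)/n$.

Suppose $X$ is compact and $\sum u_n=1$. By Dini's theorem the partial sums $s_n$ tend to $1$ uniformly. For each integer $r\ge1$ we therefore eventually have $1-I(s_n)=I(1-s_n)\le I(1/r)=1/r$. This gives $(*)$.

*The outer measure.* Call a sequence $(u_n)$ in $L$ a *cover* of $E\subseteq X$ if $\sum u_n\ge1_E$, and call $\sum I(u_n)$ its *cost*. Let $m(E)$ be the infimum of the costs of covers of $E$. Countably many covers can be merged into one, so $m$ is an outer measure.

Clearly $m(X)\le1$. If $(u_n)$ covers $X$, the increments $v_n$ of $\min(1,u_1+\dots+u_n)$ satisfy $v_n\le u_n$ and $\sum v_n=1$. By $(*)$ the cost is at least $1$. Thus $m(X)=1$.

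*Measurability.* Fix $g\in L$ and $E\subseteq X$, and consider the outer measure $\nu(S)=m(E\cap g^{-1}S)$ on $[0,1]$. Let $S,T\subseteq[0,1]$ be at positive distance. Choose a Lipschitz $\theta:[0,1]\to[0,1]$ equal to $1$ on $S$ and $0$ on $T$, and put $w=\theta\circ g$.

A cover $(u_n)$ of $E\cap g^{-1}(S\cup T)$ splits into covers $(wu_n)$ and $((1-w)u_n)$ of the two pieces, with the same total cost. So $\nu(S\cup T)=\nu(S)+\nu(T)$. Every Borel set $S$ is therefore $\nu$-measurable, and
$$m(E)=\nu(S)+\nu([0,1]\setminus S)=m(E\cap g^{-1}S)+m(E\setminus g^{-1}S).$$
As $E$ was arbitrary, $g^{-1}S$ is $m$-measurable. Hence $m$ restricts to a probability measure $P$ on $\sigma(L)$.

*The integral.* For $u\in L$ and $1\le i\le n$, put $u_i=\min(1,(nu-i+1)^+)$. Then $u=\sum_iu_i/n$, and $u_i$ alone covers $\{nu\ge i\}$. So
$$I(u)=\frac1n\sum_{i=1}^nI(u_i)\ge\frac1n\sum_{i=1}^nP(nu\ge i)=\int\frac{\lfloor nu\rfloor}{n}\,dP\ge\int u\,dP-\frac1n .$$
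Thus $I(u)\ge\int u\,dP$. Applying this to $1-u$ gives equality.

*Uniqueness.* The sets $\{u=1\}$ with $u\in L$ are closed under finite intersections and generate $\sigma(L)$. Any representing measure gives $\{u=1\}$ the mass $\lim_nI(u^n)$. ∎

In both cases $\sigma(L)$ is the Baire $\sigma$-algebra. For metric spaces this holds because every closed set is the zero set of a member of $L$.

The lemma also confirms that $\mathcal PX$ lies in the required category. By uniqueness, test functions separate measures. For compact Hausdorff $X$, the lemma identifies $\mathcal PX$ with a closed subset of $[0,1]^L$, which is compact. For compact metric $X$, the test functions are totally bounded by Arzelà–Ascoli, so weak convergence implies metric convergence and $\mathcal PX$ is again compact.

*Proof of Theorem 4.* For a morphism $k:X\to\Delta A$, define $k^\sharp(P)(B)=\int k_B\,dP$. This is a distribution on $A$ by monotone convergence. Each $k^\sharp$ is a morphism, and these maps form a cone because $(\Delta s\circ k)_B=k_{s^{-1}B}$.

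Let $(q_k)$ be any cone. Fix $y$, and put $I(u)=q_u(y)$ for test functions $u$. Equation (2) holds for finite $B$, and taking $B=A$ a singleton gives $I(1)=1$. Equation (3) holds whenever $u$, $v$ and $u+v$ are test functions. Indeed, for $k=(1-u-v,u,v)$, each $k_B$ is one of $0,u,v,u+v$ or $1$ minus one of these, so $k$ is a morphism.

Lemma 5 now applies in each setting.

- *Hausdorff spaces.* A sequence of test functions with $\sum u_n=1$ is a morphism $X\to\Delta\mathbb N$, so (2) gives $(*)$.
- *Compact Hausdorff spaces.* Condition $(*)$ is automatic.
- *Compact metric spaces.* Extend $I$ to all Lipschitz $u:X\to[0,1]$ by $I(u)=nI(u/n)$ for large integers $n$. This is well defined, since $nI(u/n)=nr\,I(u/(nr))=rI(u/r)$. It is additive, since one $n$ serves for $u$, $v$ and $u+v$. Again $(*)$ is automatic.

Taking the Radon extension in the compact cases, we obtain a unique $q(y)\in\mathcal PX$ with $\int u\,dq(y)=q_u(y)$ for all test functions $u$. The map $q$ is a morphism because every $q_u$ is, and (2) gives $k^\sharp\circ q=q_k$. So $(k^\sharp)$ is universal.

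Finally, take $k=u$ in (1). The codensity monad satisfies
$$\int u\,d(Tf(P))=\int u\circ f\,dP,\qquad\int u\,d\eta(x)=u(x),\qquad\int u\,d\mu(\mathbf P)=\iint u\,dP\,\mathbf P(dP).$$
Since test functions separate measures, these operations are pushforward, Dirac measure and mixture. ∎

## 5. Premeasures

A *premeasurable space* is a set with an algebra of subsets. A map is *premeasurable* if preimages of sets in the target algebra lie in the source algebra. Give $[0,1]$ the algebra generated by intervals.

In [V, §4.3], the set $\mathcal G_pX$ of probability premeasures carries the algebra generated by the evaluations $P\mapsto P(E)$. The functor $G_p$ on $\mathbf{Set}_c^f$ sends $A$ to its simplex of distributions, with the algebra generated by $p\mapsto p(B)$ for finite or cofinite $B$. Proposition 4.6 and Theorem 4.7 of [V] assert that $\mathcal G_p$ is a monad under mixture and is the codensity monad of $G_p$.

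**Counterexample.** With these algebras, mixture is not premeasurable. We have $\mathcal G_p\{0,1\}=[0,1]$, and mixture $\mathcal G_p[0,1]\to[0,1]$ takes the mean.

Membership of $\mathbf P$ in any given set of the algebra on $\mathcal G_p[0,1]$ depends only on finitely many values $\mathbf P(E_1),\dots,\mathbf P(E_r)$. Choose $a<b$ in $[0,1]$ that lie in exactly the same sets $E_i$, and put $c=1-(a+b)/2$. The premeasures $(\delta_a+\delta_c)/2$ and $(\delta_b+\delta_c)/2$ agree on every $E_i$. Their means are $\frac12-\frac{b-a}4$ and $\frac12+\frac{b-a}4$. So the preimage of $(\frac12,1)$ under the mean is not in the algebra.

The remedy is to enlarge the algebra. Integrals against a premeasure below are taken against its Carathéodory extension. They agree with those of [V], since both are uniform limits of the same integrals of simple functions.

**Theorem 6.** *The codensity monad of $G_p$ sends $X$ to its set of probability premeasures, with the algebra generated by the maps $P\mapsto\int u\,dP$ for all premeasurable $u:X\to[0,1]$. Its operations are pushforward, Dirac measure and mixture.*

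*Proof.* Put $k^\sharp(P)(B)=\int k_B\,dP$. As in Theorem 4, these maps form a cone. They are premeasurable by the choice of algebra.

For any cone $(q_k)$, equation (2) holds for finite or cofinite $B$, and (3) holds whenever $u$, $v$ and $u+v$ are premeasurable. The proof of Lemma 2 applies unchanged, because $e$, $w$, $e/2$ and $w/2$ are piecewise affine functions of $u$ and hence premeasurable.

As in Section 2, the only candidate factorisation is $q(y)(E)=q_{1_E}(y)$. Let $E_1,E_2,\dots$ be disjoint sets in the algebra whose union is also in the algebra, and define $\varphi$ as before. Then $x\mapsto\delta_{\varphi(x)}$ is a premeasurable map into $G_p\mathbb N$. Equation (2) with $B=\mathbb N$, $\mathbb N\setminus\{0\}$ and $\{n\}$ shows that $q(y)$ is a probability premeasure.

Lemma 2, applied with a one-point vertex, gives $k^\sharp(q(y))=q_k(y)$ for every $k$ and $y$. In particular each $u^\sharp\circ q=q_u$ is premeasurable, so $q$ is premeasurable. Thus $(k^\sharp)$ is universal. Taking $k=1_E$ in (1) identifies the three operations. ∎
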